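\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Car}{\mathcal C}
\newcommand{\Nn}{\mathcal N}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
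\newcommand{\ev}{\operatorname{ev}}
\newcommand{\new}{\mathrm{new}}

\begin{document}
\title[Asymptotically ordinary reduction in Kummer towers]{Asymptotically ordinary reduction\\ in Kummer towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational function on a curve over a number field, and let $A_m$ be the Jacobian of the cover $y^m=f$. Under a mild condition on the critical values of $f$, we show that the $a$-number of the reduction of $A_m$ is within $o(\dim A_m)$ of the least value that its signature allows, at all primes outside a set whose upper density decays like a power of $m$. If the zeros and the poles of $f$ have the same multiplicities, we deduce that, for infinitely many $m$, the $p$-rank is $(1-o(1))\dim A_m$ on a set of primes of lower density $1-o(1)$. For certain abelian varieties of $\GL_2$-type this raises the proportion $1/2$ of Suh and Fit\'e to $1-o(1)$, and the result holds equally when the cyclotomic eigenspaces of the Tate module have arbitrarily large dimension. The proof does not use the Weil bounds. It treats the blocks of the Cartier operator as solutions modulo $p$ of a single difference equation.
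\end{abstract}

\maketitle

\section{Introduction}
In this note $k$ is a number field. Given an abelian variety $A$ over $k$ of dimension $g$ and a prime $\p$ of good reduction, of residue characteristic $p$, let $\Car$ be the Cartier operator on the regular differentials of the reduction. The $p$-rank $u_\p(A)$ is the rank of $\Car^g$, and the $a$-number $a_\p(A)$ is the dimension of the kernel of $\Car$. The prime $\p$ is \emph{ordinary} when $u_\p(A)=g$, which is the same as $a_\p(A)=0$.

A conjecture going under the name of Serre predicts that the ordinary primes have positive density. It holds for $g\leq 2$ (\cite{Ogu82}, \cite{Saw16}), in the CM case, and for some small Mumford--Tate groups (\cite{Noo95}, \cite{Pin98}). Fit\'e \cite{Fit20} obtained it for threefolds with imaginary quadratic multiplication, such as the Jacobians of the Picard curves $y^3=f(x)$, and for fourfolds of signature $(2,2)$. More recent work covers multiplication by a CM field with simple signature \cite{CLMPT25}, and varieties of $\GL_2$-type for which suitable primes remain inert, or nearly so, in the field of endomorphisms \cite{WZ25}.

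Outside the CM case, these proofs rest on the $\ell$-adic argument of Katz, Ogus, and Serre, in which the divisibility of a Frobenius trace is played against the Weil bounds. When that argument does not reach ordinary primes, it may still bound $u_\p(A)$ from below. Thus, if $A$ has multiplication by a Galois number field $E$ of degree $g$, then $u_\p(A)\geq g/2$ on a set of positive density (\cite[Thm. 4.1.1]{Suh20}, \cite[Thm. 2]{Fit20}). The proportion $1/2$ is the exponent in the Weil bound. For balanced signatures the argument gives less and less as the rank $2g/[E:\Q]$ grows, because it has no hold on the exterior powers beyond the second.

Our purpose is to pass this barrier for the cyclic covers $y^m=f$ of large degree. We do not prove Serre's conjecture for them, and our method produces no ordinary prime. We show that their failure to be ordinary affects only a vanishing proportion of the dimension, at all but a vanishing proportion of the primes.

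Let $C$ be a smooth projective geometrically connected curve over $k$ of genus $\gamma$, and let $f\in k(C)$ be nonconstant. Let $\Sigma\subseteq C(\Qbar)$ be the set of its zeros and poles. The differential $df/f$ has
$$
r=2\gamma-2+\#\Sigma
$$
zeros, counted with multiplicity.

\begin{definition}\label{definition: generic}
We call $f$ \emph{generic} if $r\geq 2$, the zeros $Q_1,\dots,Q_r$ of $df/f$ are distinct, and the critical values $c_i=f(Q_i)$ satisfy the following: the $r(r-1)$ ratios $c_i/c_j$ with $i\neq j$ are pairwise distinct, and none of them is a root of unity. We call $f$ \emph{balanced} if, for every $e\geq 1$, it has as many zeros of order $e$ as poles of order $e$.
\end{definition}

Every curve carries generic balanced functions, with $r$ as large as we please (Remark~\ref{remark: existence}). For $m\geq 2$, let $C_m$ be the smooth projective model of $y^m=f$, which need not be connected, and let $A_m=\operatorname{Pic}^0(C_m)$. Its dimension is $g_m=rm/2+O(1)$. The regular differentials on $C_m$ split into eigenspaces for the action of the $m$th roots of unity on $y$. For $j\in\Z/m\Z$, let $w_j$ be the dimension of the eigenspace that transforms like $y^j$. The tuple $(w_j)_j$ is the signature of $A_m$. As the Cartier operator sends the $j$th eigenspace to the $(j/p)$th one, we have
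$$
a_\p(A_m)\ \geq\ a_{\min}(m,p):=\sum_{j\in\Z/m\Z}\max(0,w_j-w_{j/p})\,.
$$
Our main result is that this inequality is close to an equality at most primes.

\begin{theorem}\label{theorem: main}
Suppose that $f$ is generic, and set $\theta=1/(\lfloor r^2/4\rfloor+1)$. There is a constant $c$, depending only on $k$, $C$ and $f$, such that for every $m\geq 2$ and every $\varepsilon>0$ the set of primes $\p$ of $k$ with
$$
a_\p(A_m)\geq a_{\min}(m,p)+\varepsilon m
$$
has upper density at most $c\,\varepsilon^{-2}m^{-\theta}\log m$.
\end{theorem}

The theorem applies for instance to the curves $y^m=3x^4+4x^3-12x^2+1$, whose member with $m=3$ is a Picard curve. Here the critical values are $1$, $-4$ and $-31$.

If $f$ is balanced, then $a_{\min}(m,p)$ is bounded and we can also estimate the $p$-rank. Let $\lambda(m)$ denote the exponent of the group $(\Z/m\Z)^\times$.

\begin{theorem}\label{theorem: main2}
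Suppose that $f$ is generic and balanced. There is a constant $c$, depending only on $k$, $C$ and $f$, such that for every $m\geq 2$ and every $\varepsilon>0$ the set of primes $\p$ of $k$ with
$$
u_\p(A_m)\leq g_m-\varepsilon m
$$
has upper density at most $c\,\varepsilon^{-2}\lambda(m)^2m^{-\theta}\log m$.
\end{theorem}

This has content only if $\lambda(m)$ is small, which happens for a sparse but infinite set of $m$. Let $A_m^\new$ be the abelian subvariety of $A_m$ that corresponds to the eigenspaces with $j\in(\Z/m\Z)^\times$. It is defined over $k$ and acquires multiplication by $\Q(\zeta_m)$ over $k(\zeta_m)$. For $m$ large, its rational Tate module has rank $r$ over this field.

\begin{corollary}\label{corollary: new}
Suppose that $f$ is generic and balanced, and let $\varepsilon>0$. For infinitely many odd $m$, the inequality
$$
u_\p(A_m^\new)\geq(1-\varepsilon)\dim A_m^\new
$$
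holds on a set of primes of $k$ of lower density at least $1-\varepsilon$.
\end{corollary}

The case $r=2$ contains the curves used in \cite{TTV91} to construct Jacobians with real multiplication.

\begin{corollary}\label{corollary: GL2}
Let $t\in k$ be not of the form $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. For odd $m\geq 3$, let $A_m$ be the Jacobian of the genus $m$ curve
$$
v^2=y\,(y^{2m}+ty^m+1)\,.
$$
\begin{enumerate}[i)]
\item We have $a_\p(A_m)<m^{5/6}$ outside a set of primes of upper density $O(m^{-1/6}\log m)$.
\item The variety $A_m^\new$ has dimension $g=[\Q(\zeta_m):\Q]$. For every $\varepsilon>0$ there are infinitely many $m$ such that $u_\p(A_m^\new)\geq(1-\varepsilon)g$ on a set of primes of lower density at least $1-\varepsilon$.
\end{enumerate}
\end{corollary}

The varieties in $ii)$ satisfy the hypothesis of \cite[Thm. 2]{Fit20}, which gives $u_\p\geq g/2$. The arguments with inert primes of \cite[Thm. 3]{Fit20} and \cite{WZ25} do not apply to the action of $\Q(\zeta_m)$, since its field of definition contains $\zeta_m$. We also note that the rank of the Cartier operator on cyclic covers has been much studied in a fixed characteristic, for generic branch points by Bouw \cite{Bou01} and for arbitrary ones by Elkin \cite{Elk11}. Here the curve is fixed and $p$ tends to infinity.

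Let us describe the proof. The block of $\Car$ on the $j$th eigenspace is the map $\omega\mapsto\Car(f^{-\kappa}\omega)$, where $\kappa\equiv -j/m\pmod p$. As a function of $\kappa$, this map satisfies a difference equation that does not depend on $p$. Recurrences of this kind are familiar from the computation of Cartier--Manin matrices \cite{BGS07}. We use the equation in characteristic zero to move each eigenspace along a sequence of points of a Grassmannian, whose heights grow linearly. If many blocks degenerate at $\p$, then many terms of these $m$ sequences fall on common hyperplanes modulo $\p$. If this happened for many $\p$, a nonzero interpolation determinant would violate the product formula.

The last step is modelled on the principle that a slowly growing sequence which preserves congruences is a polynomial. This goes back to Hall \cite{Hal71} and Ruzsa \cite{Ruz71}; see also \cite{PZ84}, and \cite{Del25} for an approach by determinants. The difference equation is an algebraic Mellin transform in the sense of Loeser and Sabbah \cite{LS91}. Our proof that its Galois group is large adapts Gabber's torus trick \cite[Chap. 1]{Kat90}, and groups of this kind are computed in the $\ell$-adic setting in \cite{Kat12}.

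\subsection*{Notation and terminology.} Densities are natural densities, and the primes of bad reduction are always discarded. The constants implied by $O$, $\ll$ and $\asymp$ depend only on $k$, $C$ and $f$, while those implied by $O_m$ may also depend on $m$. We normalize $|a|_\p=\Nm(\p)^{-\ord_\p(a)}$. The height of a nonzero vector $x$ with entries in $k$ is $h(x)=\sum_v\log\|x\|_v$, where $\|x\|_v=\max_i|x_i|_v$ and $v$ runs over the primes and the complex embeddings of $k$.

\section{A difference equation attached to $f$}\label{section: equation}
Suppose from now on that $f$ is generic. The estimate on which our theorems rest, Proposition~\ref{proposition: count}, concerns sets of rational primes and may be proved after a finite extension of $k$. Until it is established, we therefore assume that the points of $\Sigma$ and the $Q_i$ are rational over $k$.

Set $U=C\setminus\Sigma$, $\xi=df/f$, and $e_P=\ord_P(f)$ for $P\in\Sigma$. Let $\Oo$ and $\Omega$ be the spaces of regular functions and of regular differentials on the affine curve $U$. For an indeterminate $z$, consider
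$$
\nabla_z\colon \Oo\otimes k(z)\rightarrow\Omega\otimes k(z)\,,\qquad \nabla_z\varphi=d\varphi-z\varphi\,\xi\,.
$$
Choose $\eta_1,\dots,\eta_r\in\Omega$ such that $\eta_i$ vanishes at $Q_j$ if and only if $j\neq i$. Choose an integer $b\geq\max_P|e_P|$ such that $(b-1)\#\Sigma>2\gamma-2$ and all the $\eta_i$ lie in $\Omega_b=H^0(C,\Omega^1_C(b\Sigma))$.

At each $P\in\Sigma$ fix a formal parameter $t=t_P$ for which $f=\alpha_Pt^{e_P}$ with $\alpha_P\in k^\times$. Then $\xi=e_P\,dt/t$ and
\begin{equation}\label{equation: local}
\nabla_z(t^i)=(i-e_Pz)\,t^i\,dt/t\,.
\end{equation}
Write the expansion of $\omega\in\Omega$ at $P$ as $\sum_ia_{P,i}(\omega)\,t^i\,dt/t$, and define
\begin{equation}\label{equation: pairing}
\langle\omega,\eta\rangle_z=\sum_{P\in\Sigma}\ \sum_{i\in\Z}\frac{a_{P,-i}(\omega)\,a_{P,i}(\eta)}{i+e_Pz}\ \in k(z)\,.
\end{equation}
The sum is finite. This is the intersection pairing of twisted de Rham cohomology \cite{CM95}. Let $G(z)$ be the matrix with $(i,j)$ entry $\langle\eta_j,\eta_i\rangle_z$.

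\begin{proposition}\label{proposition: equation}
The matrix $G$ is invertible, and the $\eta_i$ form a basis of the cokernel of $\nabla_z$. The column of coordinates of $\omega\in\Omega$ in this basis is
\begin{equation}\label{equation: coordinates}
[\omega](z)=G(z)^{-1}\big(\langle\omega,\eta_i\rangle_z\big)_i\,.
\end{equation}
There is a matrix $B\in\GL_r(k(z))$ with $B(\infty)=\diag(c_1,\dots,c_r)$ such that
\begin{equation}\label{equation: difference}
[f\omega](z+1)=B(z)\,[\omega](z)\qquad\text{for every }\omega\in\Omega\,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{equation: local} and the residue theorem, for $\varphi\in\Oo$ we have
$$
\langle\nabla_z\varphi,\eta\rangle_z=-\sum_{P\in\Sigma}\operatorname{Res}_P(\varphi\eta)=0\,.
$$
The residue theorem also gives
\begin{equation}\label{equation: limit}
\lim_{z\to\infty}z\,\langle\omega,\eta\rangle_z=\sum_{P\in\Sigma}\operatorname{Res}_P\frac{\omega\eta}{\xi}=-\sum_{i=1}^r\operatorname{Res}_{Q_i}\frac{\omega\eta}{\xi}\,.
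\end{equation}
The zeros of $\xi$ are simple, so $zG(z)$ tends to an invertible diagonal matrix. Hence $G$ is invertible and the $\eta_i$ are independent in the cokernel.

By Riemann--Roch, for $P\in\Sigma$ and $l\geq b$ there is $\varphi\in\Oo$ with a pole of order exactly $l$ at $P$ and poles of order less than $b$ elsewhere. In view of \eqref{equation: local}, subtracting multiples of such $\nabla_z\varphi$ brings any differential into $\Omega_b\otimes k(z)$. Formula \eqref{equation: local} also shows that $\nabla_z$ is injective. The cokernel thus has dimension at most
$$
\dim\Omega_b-\dim H^0(C,\Oo_C((b-1)\Sigma))=r\,.
$$
So the $\eta_i$ form a basis, and \eqref{equation: coordinates} follows.

Let the $j$th column of $B(z)$ be $[f\eta_j](z+1)$. Then \eqref{equation: difference} follows from the identity $f\nabla_z\varphi=\nabla_{z+1}(f\varphi)$. The value of $B(\infty)$ is read off from \eqref{equation: coordinates} and \eqref{equation: limit}, and it shows that $B$ is invertible.
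\end{proof}

Fix a basis of $\Omega_b$. For $\omega$ in this basis and for $1\leq j\leq r$, we have identities
\begin{equation}\label{equation: identities}
\omega=\sum_i[\omega]_i(z)\,\eta_i+\nabla_z\varphi_\omega\,,\qquad f\eta_j=\sum_iB_{ij}(z)\,\eta_i+\nabla_{z+1}\psi_j\,,
\end{equation}
with $\varphi_\omega,\psi_j\in\Oo\otimes k(z)$. Let $R\in k[z]$ be a monic common denominator of these finitely many $[\omega]$, $\varphi_\omega$, $\psi_j$ and of the matrices $B$, $B^{-1}$, $G^{-1}$. We take $R$ divisible by $z+i/e_P$ for all $P\in\Sigma$ and all integers $i$ with $|i|\leq b$.

We call a rational number $s\in(0,1)$ \emph{admissible} if $R(n-s)\neq0$ for every $n\in\Z$. Only finitely many rational numbers in $(0,1)$ are not admissible. If $s$ is admissible, then no $se_P$ is an integer, and by \eqref{equation: coordinates} the vector $[\omega](z)$ is regular at $z=n-s$ for all $\omega\in\Omega$ and $n\in\Z$.

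\section{Difference Galois theoretic input}
In this section we embed $k$ in $\C$ and extend scalars. Set $F=\C(z)$, and let $\sigma$ be the substitution $z\mapsto z+1$, acting on vectors and matrices entry by entry. For $e\geq1$, write $B_e(z)=B(z+e-1)\cdots B(z)$.

\begin{lemma}\label{lemma: irreducible}
If $e\geq 1$ and a subspace $\Nn\subseteq F^r$ satisfies $B_e\Nn=\sigma^e\Nn$, then $\Nn=0$ or $\Nn=F^r$.
\end{lemma}

\begin{proof}
We will only use that $f$ has nondegenerate critical points on $U$ with distinct critical values. The function $f^e$ has the same property, since no $c_i/c_j$ with $i\neq j$ is a root of unity, and its matrix is $B_e(ez)$. We may thus assume that $e=1$.

Let $M_0=\Omega[z]/\nabla_z\Oo[z]$, and let $\tau$ act on it by $\omega(z)\mapsto f\omega(z-1)$. On $F\otimes_{\C[z]}M_0=F^r$ this becomes $v\mapsto\sigma^{-1}(Bv)$, so the hypothesis says that $\tau\Nn=\Nn$. Regard $\tau$ as the coordinate of $\Gm$ and $z$ as the operator $\partial_\tau\tau$. Then $M_0$ is the usual presentation, through the graph of $f$, of the direct image of the $\mathcal D$-module $\Oo_U$ under the finite map $f\colon U\rightarrow\Gm$. It is regular holonomic, and under the Riemann--Hilbert correspondence \cite[Chap. 7]{HTT08} it corresponds to $f_*\C[1]$. The latter is the intermediate extension of the permutation local system of $f$ on $\Gm\setminus\{c_1,\dots,c_r\}$. Therefore $M_0$ is a direct sum of simple modules, one for each irreducible summand of the permutation representation of the monodromy group $\Gamma$ of $f$.

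The local monodromies at the $c_i$ are transpositions. The normal subgroup $\Gamma'$ that they generate is thus the product of the symmetric groups on its orbits, and $\Gamma$ permutes these orbits transitively. The complement of the $\Gamma'$-invariants is the sum of the standard representations of those symmetric groups. They are pairwise nonisomorphic and permuted transitively, so this complement is irreducible under $\Gamma$. Let $M_1$ be the corresponding summand of $M_0$.

The $\Gamma'$-invariants are a sum of characters of $\pi_1(\Gm)$. They give summands of the form $\tau^a\C[\tau,\tau^{-1}]$, which are torsion over $\C[z]$. Hence $F^r=F\otimes_{\C[z]}M_1$. If $\Nn\neq0$, its preimage in $M_1$ is a nonzero submodule, so it is all of $M_1$, and $\Nn=F^r$.
\end{proof}

\begin{proposition}\label{proposition: Casoratian}
Let $\pi\colon\GL_r\rightarrow\GL_\rho$ be an absolutely irreducible algebraic representation defined over $\Q$, and let $v_0\in k(z)^\rho$ be a nonzero row vector. Define $v_{i+1}(z)=v_i(z+1)\,\pi(B(z))$. Then $v_0,\dots,v_{\rho-1}$ are linearly independent over $k(z)$.
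\end{proposition}

\begin{proof}
Call a subspace $\Nn\subseteq F^\rho$ \emph{invariant} if $\pi(B)\Nn=\sigma\Nn$. If $v_0,\dots,v_{\rho-1}$ were dependent, their span would contain every $v_i$, and its annihilator would be a nonzero proper invariant subspace. So let $\Nn$ be invariant. We will show that it is $0$ or $F^\rho$, by proving that the Lie algebra
$$
\h=\{Z\in\M_r(F):\ d\pi(Z)\Nn\subseteq\Nn\}
$$
contains $\mathfrak{sl}_r$. Note that $\sigma\h=B\h B^{-1}$.

\emph{Step 1.} Let $\hat F=\C((1/z))$ and $\mathbf c=\diag(c_1,\dots,c_r)$. There is $Y\in\GL_r(\C[[1/z]])$ such that $\Lambda=\sigma(Y)^{-1}BY$ is diagonal with $\Lambda(\infty)=\mathbf c$. Indeed, the gauge transformation by $1+Zz^{-l}$ adds $\mathbf cZ-Z\mathbf c$ to the coefficient of $z^{-l}$ and leaves the earlier coefficients unchanged. As the $c_i$ are distinct, the off-diagonal terms can be removed one order at a time.

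The space $\hat\Nn=\pi(Y)^{-1}(\Nn\otimes\hat F)$ satisfies $\pi(\Lambda)\hat\Nn=\sigma\hat\Nn$. We claim that it is stable under $\pi(\mathbf c)$. Use a basis of weight vectors of $\pi$, with weights $\chi_1,\dots,\chi_\rho$. Let $x$ be a member of the reduced echelon basis of $\hat\Nn$, with pivot in position $a$. Both $\sigma(x)$ and $\chi_a(\Lambda)^{-1}\pi(\Lambda)x$ are the member with pivot $a$ of the reduced echelon basis of $\sigma\hat\Nn$. Thus
$$
\sigma(x_l)=\chi_l(\Lambda)\chi_a(\Lambda)^{-1}x_l\qquad\text{for every }l\,.
$$
If $x_l\neq0$, then $\sigma(x_l)/x_l$ takes the value $1$ at infinity, and so $\chi_l(\mathbf c)=\chi_a(\mathbf c)$. Hence $x$ is an eigenvector of $\pi(\mathbf c)$, which proves the claim.

\emph{Step 2.} Set $\hat\h=Y^{-1}(\h\otimes\hat F)Y$, which is the stabilizer of $\hat\Nn$. By Step 1, it contains the Lie algebra of the Zariski closure of the group generated by $\mathbf c$. Since no $c_i/c_j$ with $i\neq j$ is a root of unity, it follows that $\hat\h$ contains a diagonal matrix with distinct entries.

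Step 1 did not use the irreducibility of $\pi$, so it also applies to the invariant subspace $\h$ of the adjoint representation. Thus $\hat\h$ is stable under conjugation by $\mathbf c$. The ratios $c_i/c_j$ being distinct, $\hat\h$ is spanned by diagonal matrices and by some of the matrix units $E_{ij}$.

\emph{Step 3.} Let $\mathcal A\subseteq\M_r(F)$ be the associative algebra with unit generated by $\h$. It satisfies $\sigma\mathcal A=B\mathcal AB^{-1}$. We claim that $\mathcal A=\M_r(F)$. If $J$ is its radical, then $JF^r$ is a proper subspace to which Lemma~\ref{lemma: irreducible} applies. So $J=0$, and the center $\mathcal Z$ of $\mathcal A$ is a finite \'etale $F$-algebra.

The map $Z\mapsto B^{-1}\sigma(Z)B$ is an automorphism of $\mathcal Z$ extending $\sigma$. The branch locus of $\mathcal Z/F$ in the affine line is therefore a finite set stable under translation by $1$. Hence it is empty, and $\mathcal Z$ is a product of copies of $F$. Some power of our automorphism, say the $e$th, fixes every idempotent of $\mathcal Z$. By Lemma~\ref{lemma: irreducible} applied to the images of these idempotents, $\mathcal Z=F$.

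Thus $Y^{-1}(\mathcal A\otimes\hat F)Y$ is central simple. By Step 2 it contains all the diagonal matrices. Its centralizer then consists of diagonal matrices, so it lies in its center and equals $\hat F$. The claim follows from the double centralizer theorem.

\emph{Step 4.} Fix $j$, and consider the span of the $j$th coordinate vector and of the $i$th coordinate vectors for those $i$ with $E_{ij}\in\hat\h$. This span is stable under $\hat\h$, by Step 2 and because $[E_{li},E_{ij}]=E_{lj}$ for $l\neq j$. By Step 3 it is all of $\hat F^r$. Hence $\hat\h$ contains every $E_{ij}$ with $i\neq j$, and $\h\supseteq\mathfrak{sl}_r$.
\end{proof}

\section{Diophantine input}
For a rational number $s\in[0,1)$, set
$$
W_s=H^0\Big(C,\Omega^1_C\Big(\sum_{P\in\Sigma}\lceil se_P\rceil P\Big)\Big)\subseteq\Omega_b\,.
$$
It consists of the $\omega\in\Omega$ such that $\ord_P(\omega)+se_P>-1$ for every $P\in\Sigma$. For $s=j/m$ this is the condition that $y^j\omega$ be regular on $C_m$. Therefore
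\begin{equation}\label{equation: eigenspaces}
H^0(C_m,\Omega^1_{C_m})=\bigoplus_{j=0}^{m-1}y^j\,W_{j/m}\,,\qquad w_j=\dim W_{j/m}\,.
\end{equation}
By Riemann--Roch we always have $\dim W_s\leq r$, and
\begin{equation}\label{equation: signature}
\dim W_s=\gamma-1+\sum_{P\in\Sigma}\lceil se_P\rceil\qquad\text{if no $se_P$ is an integer.}
\end{equation}

Only finitely many spaces $W_s$ occur, and we fix a basis of each of them. Let $s$ be admissible, and let $\omega_1,\dots,\omega_w$ be the chosen basis of $W_s$. For $n\geq0$ define
$$
x_{s,n}=[f^n\omega_1](n-s)\wedge\dots\wedge[f^n\omega_w](n-s)\in\textstyle\bigwedge^wk^r\,.
$$
By \eqref{equation: difference},
\begin{equation}\label{equation: orbit}
x_{s,n+1}=\big(\textstyle\bigwedge^wB(n-s)\big)\,x_{s,n}\,.
\end{equation}
This recurrence by itself only bounds the height of $x_{s,n}$ by $O_m(n\log n)$. We need a bound linear in $n$, which will come from \eqref{equation: pairing}.

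\begin{proposition}\label{proposition: height}
Let $s=j/m$ be admissible. Then for every $n\geq 0$ we have $x_{s,n}\neq0$ and
$$
h(x_{s,n})\ll(n+1)\log m\,.
$$
\end{proposition}

\begin{proof}
Suppose that $\omega\in W_s$ is nonzero and $[\omega](-s)=0$. By \eqref{equation: identities} we have $\omega=\nabla_{-s}\varphi$ for some nonzero $\varphi\in\Oo$. No $se_P$ is an integer, so \eqref{equation: local} gives
$$
\ord_P(\varphi)=\ord_P(\omega)+1>-se_P\qquad\text{for every }P\in\Sigma\,.
$$
As $\sum_Pe_P=0$, the divisor of $\varphi$ has positive degree, which is absurd. Thus $x_{s,0}\neq0$. The matrices $B(n-s)$ are invertible, and so $x_{s,n}\neq0$.

The entries of $G(n-s)^{-1}$ have height $O(\log(m(n+1)))$. By \eqref{equation: coordinates}, it is enough to bound by $O((n+1)\log m)$ the heights of the numbers
\begin{equation}\label{equation: explicit}
\langle f^n\omega,\eta\rangle_{n-s}=\sum_{P\in\Sigma}\alpha_P^n\sum_i\frac{m\,a_{P,-i-ne_P}(\omega)\,a_{P,i}(\eta)}{m(i+ne_P)-je_P}\,,
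\end{equation}
where $\omega$ and $\eta$ run over a fixed finite subset of $\Omega_b$. Only the indices with $|i|\leq b+n|e_P|$ contribute.

The series $\sum_ia_{P,i}(\omega)t^i$ is the expansion of the rational function $e_P\,\omega/\xi$. It is algebraic over $k(f)$, and hence over $k(t)$. By Eisenstein's theorem and the convergence of algebraic power series, there is an integer $A\geq1$ such that $A^{|i|+1}a_{P,i}(\omega)$ is integral and all the conjugates of $a_{P,i}(\omega)$ have absolute value at most $A^{|i|+1}$. The same holds for $\eta$. It remains to bound the least common multiple of the denominators in \eqref{equation: explicit}.

For each $P$, these are $\nu\asymp n+1$ consecutive terms of an arithmetic progression of difference $m$, all nonzero and of size $O(\nu m)$. Each prime $\ell\leq\nu$ contributes $O(\log(\nu m))$ to the logarithm of their least common multiple. By Chebyshev's bound, these primes contribute $O(\nu\log m)$ in total. On the other hand, the product of the $\nu$ terms is divisible by the prime-to-$m$ part of $\nu!$, which is at least $\nu!/m^\nu$. The part of this product supported on the primes $\ell>\nu$ is therefore at most
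$$
O(\nu m)^\nu\,m^\nu/\nu!=\exp(O(\nu\log m))\,.\qedhere
$$
\end{proof}

\section{The Cartier operator along the tower}
Fix $m\geq 2$. In this section we exclude a finite set of primes $\p$, which may depend on $m$. We can then assume that $p>m$ and $p>b$, that $C$ and $C_m$ have good reduction, and that the divisor of the reduction of $f$ is $\sum_Pe_PP$, with the points $P$ still distinct. We can also assume that our bases of $\Omega_b$ and of the $W_s$, the decomposition \eqref{equation: eigenspaces}, the polynomial $R$ with its stated properties, and the identities \eqref{equation: identities} all reduce modulo $\p$. Finally, we assume that $|R(-s)|_\p=\|x_{s,0}\|_\p=1$ for every admissible $s=j/m$. We work over an algebraic closure $\Fbar$ of the residue field, and keep the same notation for the reductions.

Recall that $\Car$ is additive, kills the exact differentials, and satisfies $\Car(\varphi^p\omega)=\varphi\,\Car(\omega)$. In a local parameter it is given by
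\begin{equation}\label{equation: Cartier}
\Car\Big(\sum_ia_it^i\,dt/t\Big)=\sum_ia_{pi}^{1/p}\,t^i\,dt/t\,.
\end{equation}
We say that $j\in\Z/m\Z$ is \emph{degenerate at $\p$} if the restriction of $\Car$ to the $j$th summand of \eqref{equation: eigenspaces} has rank less than $\min(w_j,w_{j/p})$.

For $\kappa\in\Z$, consider the subspace
$$
K_\kappa=\Big\{v\in\Fbar^{\,r}:\ \Car\Big(f^{-\kappa}\sum_iv_i\eta_i\Big)=0\Big\}\,.
$$
It depends only on $\kappa$ modulo $p$. This periodicity is what ties together the sequences $(x_{s,n})_n$ for the different values of $s$.

\begin{lemma}\label{lemma: kernel}
If $R(\kappa)\not\equiv0\pmod\p$, then $B(\kappa)K_\kappa=K_{\kappa+1}$ and
$$
r-\dim K_\kappa=\dim H^0\Big(C,\Omega^1_C\Big(\sum_{P\in\Sigma}\lceil\kappa e_P/p\rceil P\Big)\Big)\,.
$$
\end{lemma}

\begin{proof}
The differential $f^{-\kappa}\nabla_\kappa\varphi=d(f^{-\kappa}\varphi)$ is killed by $\Car$, and likewise with $\kappa+1$ in place of $\kappa$. The first assertion thus follows from the second identity in \eqref{equation: identities} and the invertibility of $B(\kappa)$. By the first identity in \eqref{equation: identities}, we have $r-\dim K_\kappa=\dim\Car(f^{-\kappa}\Omega_b)$.

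Set $H=\sum_P(\kappa e_P+b-1)P$, so that $f^{-\kappa}\Omega_b=H^0(C,\Omega^1_C(H+\Sigma))$. Writing $\mathrm{Fr}$ for the absolute Frobenius of $C$, we have a sequence of coherent sheaves
$$
\mathrm{Fr}_*\Oo_C(H)\xrightarrow{\ d\ }\mathrm{Fr}_*\Omega^1_C(H+\Sigma)\xrightarrow{\ \Car\ }\Omega^1_C(\lfloor H/p\rfloor+\Sigma)\longrightarrow0\,.
$$
It is exact, as one checks on the completed stalks using \eqref{equation: Cartier}. Since $\deg H=(b-1)\#\Sigma>2\gamma-2$, the first sheaf has no $H^1$. We are on a curve, so the same is true of its image under $d$. Hence $\Car$ is surjective on global sections.

By the choice of $R$, the interval $[\kappa e_P-b,\kappa e_P+b]$ contains no multiple of $p$. The coefficient of $P$ in $\lfloor H/p\rfloor+\Sigma$ is therefore $\lceil\kappa e_P/p\rceil$.
\end{proof}

\begin{proposition}\label{proposition: hyperplanes}
Let $0<w<r$. There are nonzero linear forms $L_\kappa$ on $\bigwedge^w\Fbar^{\,r}$, indexed by $\kappa\in\F_p$, with the following property. Suppose that $s=j/m$ is admissible, that $w_j=w$, and that $j$ is degenerate at $\p$. Let $n\geq0$ be such that $R(i-s)\not\equiv0\pmod\p$ for $0\leq i<n$. Then $\|x_{s,n}\|_\p=1$, and $L_{n-s}$ vanishes on the reduction of $x_{s,n}$.

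Moreover, if $j/m$ is admissible and $w_j\in\{0,r\}$, then $j$ is not degenerate at $\p$.
\end{proposition}

\begin{proof}
Say that a subspace $V\subseteq\Fbar^{\,r}$ is \emph{transversal} to $K_\kappa$ if $V\cap K_\kappa=0$ or $V+K_\kappa=\Fbar^{\,r}$. For each $\kappa\in\F_p$, choose a subspace of dimension $r-w$ that either contains $K_\kappa$ or is contained in it, and let $L_\kappa$ be the exterior product with its Pl\"ucker vector. Then $L_\kappa$ is nonzero, and it vanishes on the Pl\"ucker vector of every $w$-dimensional subspace that is not transversal to $K_\kappa$.

Let $s=j/m$ be admissible. Define the integers $j'$ and $\kappa$ by
\begin{equation}\label{equation: kappa}
0<j'<m\,,\qquad\kappa=\frac{pj'}m-\frac jm\,.
\end{equation}
Then $\kappa\equiv-s\pmod p$, so Lemma~\ref{lemma: kernel} applies to $\kappa$. We have $e_Pj'/m=(\kappa e_P+se_P)/p$ with $|se_P|<b$. Hence $\lceil e_Pj'/m\rceil=\lceil\kappa e_P/p\rceil$, and the lemma gives $\dim K_\kappa=r-w_{j'}$.

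For $\omega\in W_s$ we have $\Car(y^j\omega)=y^{j'}\Car(f^{-\kappa}\omega)$. Let $V$ be the subspace whose Pl\"ucker vector is the reduction of $x_{s,0}$. By \eqref{equation: identities}, the kernel of $\Car$ on the $j$th eigenspace is isomorphic to $V\cap K_\kappa$. So $j$ is degenerate exactly when
$$
\dim(V\cap K_\kappa)>\max(0,\dim V+\dim K_\kappa-r)\,,
$$
that is, when $V$ is not transversal to $K_\kappa$. This proves the last assertion.

Under the hypothesis on $n$, the matrices $B(i-s)$ with $0\leq i<n$ are $\p$-integral, with invertible reduction $B(\kappa+i)$. Their product carries $K_\kappa$ to $K_{\kappa+n}$ by Lemma~\ref{lemma: kernel}, and $x_{s,0}$ to $x_{s,n}$ by \eqref{equation: orbit}. Thus $\|x_{s,n}\|_\p=1$ and, if $j$ is degenerate, the subspace defined by $x_{s,n}$ is not transversal to $K_{\kappa+n}$.
\end{proof}

\section{Proof of Theorem \ref{theorem: main}}
Let $b_\p(m)$ be the number of $j\in\Z/m\Z$ that are degenerate at $\p$. It does not change when $\p$ is replaced by a prime above it in a finite extension of $k$.

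\begin{proposition}\label{proposition: count}
Let $m\geq2$ and $\beta>0$. The set of rational primes lying below some $\p$ with $b_\p(m)\geq\beta m$ has upper density $O(\beta^{-2}m^{-\theta}\log m)$.
\end{proposition}

\begin{proof}
Fix $w$ with $0<w<r$, and set
$$
\delta=w(r-w)\,,\qquad d=\lceil m^{1/(\delta+1)}\rceil\geq m^\theta\,.
$$
Let $S$ be the set of admissible $s=j/m$ with $w_j=w$, and let $N=\#S$. Call $\p$ \emph{exceptional} if $j$ is degenerate at $\p$ for at least $\beta m$ of the $j/m\in S$. We will show that, for $X$ large in terms of $m$ and $\beta$, the set $\mathcal P$ of primes $p\in(X,2X]$ lying below an exceptional prime satisfies
\begin{equation}\label{equation: goal}
\#\mathcal P\ll\frac{\log m}{\beta^2d}\cdot\frac X{\log X}\,.
\end{equation}
This implies the proposition. Indeed, the proposition is trivial when $\beta m$ is bounded. Otherwise we may discard the boundedly many $j$ for which $j/m$ is not admissible, apply \eqref{equation: goal} with $\beta/(2r)$ for each $w$, and sum over dyadic intervals.

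In proving \eqref{equation: goal} we may assume that $S$ is not empty and that $\beta\leq1$. We may also assume that
\begin{equation}\label{equation: range}
\beta^2d\geq c_0
\end{equation}
for a large constant $c_0$, since otherwise \eqref{equation: goal} follows from Chebyshev's bound.

\emph{Step 1: forms on the Grassmannian.} The homogeneous coordinate ring $\bigoplus_l\mathcal R_l$ of the Grassmannian of $w$-planes in $r$-space has a basis over $\Z$ made of monomials in the Pl\"ucker coordinates, and it remains a domain over every field. The rank of $\mathcal R_l$ is a polynomial in $l$ of degree $\delta$, and $\mathcal R_l\otimes\Q$ is an absolutely irreducible representation of $\GL_r$. Set
$$
\rho=\operatorname{rk}\mathcal R_d\asymp m/d\,,\qquad\rho'=\operatorname{rk}\mathcal R_d-\operatorname{rk}\mathcal R_{d-1}\ll m/d^2\,.
$$
Let $M_1,\dots,M_\rho$ be the monomial basis of $\mathcal R_d$. For a Pl\"ucker vector $x$, let $\ev(x)$ be the column $(M_l(x))_l$, which is nonzero. By \eqref{equation: orbit} we have
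$$
\ev(x_{s,n+1})=\pi(B(n-s))\ev(x_{s,n})\,,
$$
where $\pi$ is the representation dual to $\mathcal R_d\otimes\Q$.

\emph{Step 2: a nonzero determinant.} Let $T\geq\rho$ and $D\geq1$ be integers. Suppose that a nonzero row vector $v_0\in k[z]^\rho$, with entries of degree less than $D$, satisfies
$$
v_0(n-s)\ev(x_{s,n})=0\qquad\text{for all }s\in S\text{ and }0\leq n<T\,.
$$
Define $v_1,\dots,v_{\rho-1}$ as in Proposition~\ref{proposition: Casoratian}. Their entries are regular at the points $n-s$, and
$$
v_i(n-s)\ev(x_{s,n})=v_0(n+i-s)\ev(x_{s,n+i})\,.
$$
Hence $\det(v_0,\dots,v_{\rho-1})$ vanishes at the $N(T-\rho+1)$ distinct points $n-s$ with $s\in S$ and $0\leq n\leq T-\rho$. By Proposition~\ref{proposition: Casoratian} it is a nonzero rational function, and its numerator has degree at most $\rho D+O_m(1)$. It follows that $NT\leq\rho D+c(m)$, where $c(m)\geq0$ does not depend on $T$, $D$ or $v_0$. This is the analogue for difference equations of Shidlovsky's lemma.

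From now on let $T$ be large, and let $D$ be the largest integer with $\rho D+c(m)<NT$. Then no such $v_0$ exists, and
$$
\rho D=NT+O_m(1)\,,\qquad D\leq mT/\rho\,.
$$
The polynomials $\binom{mz+m}a$ with $0\leq a<D$ form a basis of the polynomials of degree less than $D$. So the matrix with entries
$$
\binom{m(n+1-s)}a\,M_l(x_{s,n})\,,
$$
whose rows are indexed by the $NT$ pairs $(s,n)$ and whose columns are indexed by the $\rho D$ pairs $(a,l)$, has rank $\rho D$. After deleting $O_m(1)$ rows we obtain a square matrix with determinant $\Delta\in k^\times$.

\emph{Step 3: the product formula.} For each place $v$, set
$$
\Delta_v=|\Delta|_v\prod_{(s,n)}\|x_{s,n}\|_v^{-d}\,,
$$
the product being taken over the remaining rows. By the product formula and Proposition~\ref{proposition: height},
$$
-\sum_v\log\Delta_v=d\sum_{(s,n)}h(x_{s,n})\ll dmT^2\log m\,.
$$
The numbers $m(n+1-s)$ are integers between $1$ and $mT$. Our binomial coefficients are thus integers, and $\Delta_\p\leq1$ for every prime $\p$. They are bounded by $(\mathrm emT/D)^D$, where $\mathrm e=\exp(1)$. This bound increases with $D$ for $D\leq mT$, so its logarithm is at most
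$$
\frac{mT}\rho\log(\mathrm e\rho)\ll dT\log m\,.
$$
For an archimedean $v$ we get $\log\Delta_v\leq\log((\rho D)!)+O(dmT^2\log m)$. Altogether, for $T$ large in terms of $m$,
\begin{equation}\label{equation: upper}
\sum_\p(-\log\Delta_\p)\ll dmT^2\log m\,,
\end{equation}
and every term of this sum is nonnegative.

\emph{Step 4: the exceptional primes.} Take
$$
T=\Big\lceil\frac{8\rho'X}{\beta m}\Big\rceil\ll\frac X{\beta d^2}\,.
$$
Then $D\ll dT\ll X/(\beta d)$, so that $D\leq X$ by \eqref{equation: range}. Let $\p$ be an exceptional prime above $p\in\mathcal P$. As $X$ is large, Proposition~\ref{proposition: hyperplanes} applies to $\p$.

We first discard the $s\in S$ such that $R(i-s)\equiv0\pmod\p$ for some $0\leq i<T$. By \eqref{equation: kappa}, the class of $-s$ modulo $p$ is represented by an integer at distance less than $1$ from $pj'/m$, and distinct $s$ give distinct $j'$. The points $pj'/m$ are spaced at least $p/m$ apart in $\mathbb R/p\Z$. The number of discarded $s$ is therefore at most
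$$
\deg(R)\Big(1+\frac{(T+1)m}p\Big)\ll1+\frac m{\beta d^2}\,.
$$
By \eqref{equation: range} this is at most $\beta m/2$. So at least $\beta m/2$ degenerate elements of $S$ survive. They give at least $\beta mT/2-O_m(1)$ rows $(s,n)$ of our square matrix for which $\|x_{s,n}\|_\p=1$ and $L_{n-s}$ vanishes on the reduction of $x_{s,n}$.

Among these rows, consider those with $n-s$ in a given class $\kappa\in\F_p$. Each of them is the tensor product of a vector of binomial coefficients with $\ev(x_{s,n})$. Since $D<p$, the reduction of the first factor depends only on $\kappa$. The reduction of the second factor annihilates the subspace $L_\kappa\cdot(\mathcal R_{d-1}\otimes\Fbar)$ of $\mathcal R_d\otimes\Fbar$, which has codimension $\rho'$. These rows thus span a space of dimension at most $\rho'$ modulo $\p$. As $\kappa$ varies, all the rows under consideration span a space of dimension at most
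$$
p\rho'\leq2X\rho'\leq\beta mT/4\,.
$$
Rescale the vectors $x_{s,n}$ in the other rows so that they too have $\p$-adic norm $1$. We obtain a $\p$-integral matrix whose determinant has absolute value $\Delta_\p$, and whose reduction has corank at least $\beta mT/4-O_m(1)$. Hence, for $X$ large,
$$
-\log\Delta_\p\geq\frac{\beta mT}5\log X\,.
$$
Summing over $p\in\mathcal P$ and comparing with \eqref{equation: upper}, we find
$$
\#\mathcal P\ll\frac{dT\log m}{\beta\log X}\ll\frac{\log m}{\beta^2d}\cdot\frac X{\log X}\,,
$$
which is \eqref{equation: goal}.
\end{proof}

We now return to the original field $k$, over which Proposition~\ref{proposition: count} also holds. There are at most $[k:\Q]$ primes above each rational prime. By the prime ideal theorem, the primes $\p$ of $k$ with $b_\p(m)\geq\beta m$ therefore have upper density $O(\beta^{-2}m^{-\theta}\log m)$.

The operator $\Car$ sends distinct summands of \eqref{equation: eigenspaces} to distinct summands, so $a_\p(A_m)$ is the sum of the dimensions of its kernels on them. A nondegenerate $j$ contributes $\max(0,w_j-w_{j/p})$, and a degenerate one contributes at most $r$. Thus
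$$
a_\p(A_m)\leq a_{\min}(m,p)+r\,b_\p(m)\,,
$$
and Theorem~\ref{theorem: main} follows on taking $\beta=\varepsilon/r$.

\section{Proof of Theorem \ref{theorem: main2} and of the corollaries}
Suppose that $f$ is generic and balanced. Call $j\in\Z/m\Z$ \emph{regular} if no $e_Pj/m$ is an integer. This property is preserved under multiplication by $p$, and it fails for at most $e_0=\sum_P|e_P|$ values of $j$. For $x\notin\Z$ we have $\lceil x\rceil+\lceil-x\rceil=1$. So \eqref{equation: signature} gives $w_j=r/2$ for every regular $j$.

Consider an orbit of multiplication by $p$ on $\Z/m\Z$ whose elements are all regular and nondegenerate. The operator $\Car$ is bijective on the sum of the corresponding eigenspaces, which therefore contributes its whole dimension to $u_\p(A_m)$. Every orbit has at most $\lambda(m)$ elements. Hence
$$
g_m-u_\p(A_m)\leq r\big(e_0+\lambda(m)\,b_\p(m)\big)\,.
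$$
If $\varepsilon m<2re_0$, the bound in Theorem~\ref{theorem: main2} exceeds $1$ for a suitable $c$. Otherwise $u_\p(A_m)\leq g_m-\varepsilon m$ forces $b_\p(m)\geq\varepsilon m/(2r\lambda(m))$, and the theorem follows from Proposition~\ref{proposition: count}.

We turn to Corollary~\ref{corollary: new}. By \cite[Thm. 1]{EPS91}, there are infinitely many $m$ with $\lambda(m)\leq(\log m)^{c_1\log\log\log m}$, where $c_1$ is an absolute constant. The odd part of $m$ is at least $m/(4\lambda(m))$, so we obtain an infinite sequence of odd $m$ along which $\lambda(m)=m^{o(1)}$. For $m$ large, every $j\in(\Z/m\Z)^\times$ is regular, and so
$$
\dim A_m^\new=\frac r2\,[\Q(\zeta_m):\Q]\gg\frac m{\log m}\,.
$$
The difference between the dimension and the $p$-rank is nonnegative, invariant under isogeny, and additive in products. Thus
$$
\dim A_m^\new-u_\p(A_m^\new)\leq g_m-u_\p(A_m)\,.
$$
Apply Theorem~\ref{theorem: main2} with $\varepsilon\dim(A_m^\new)/m$ in place of $\varepsilon$. Along our sequence, the inequality of the corollary fails on a set of upper density at most $\varepsilon^{-2}m^{-\theta+o(1)}$, which tends to $0$.

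For Corollary~\ref{corollary: GL2}, let $C$ be the elliptic curve $v^2=x(x^2+tx+1)$ and let $f=x$. This function has one double zero and one double pole. So it is balanced, with $r=2$ and $\theta=1/2$. Its critical values are the two roots of $x^2+tx+1$. They are inverse to each other and are not roots of unity, so $f$ is generic. For odd $m$, substituting $x=y^m$ and rescaling $v$ turns $C_m$ into the curve of the statement. All the $w_j$ equal $1$, so that $a_{\min}(m,p)=0$. Part $i)$ is now Theorem~\ref{theorem: main} with $\varepsilon=m^{-1/6}$, and part $ii)$ is Corollary~\ref{corollary: new}.

\begin{remark}\label{remark: existence}
On any curve $C$, a general pencil of large degree gives a function $f_0\in k(C)$ with simple poles, simple ramification, and distinct critical values $c_i$. Then $f_0-u$ is generic and balanced for all but finitely many $u\in k$. Indeed, the field $k(c_1,\dots,c_r)$ contains finitely many roots of unity, and the equality $(c_i-u)(c_l-u)=(c_j-u)(c_n-u)$ holds identically in $u$ only if $\{i,l\}=\{j,n\}$.
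\end{remark}

\begin{remark}
Some condition on the critical values is necessary. Take $k=\Q$ and $t=0$ in Corollary~\ref{corollary: GL2}. The curve then has an automorphism of order $4m$. Its characters on the de Rham cohomology are the odd classes modulo $4m$, each occurring once, and those on the regular differentials form the set $\Phi=\{1,3,\dots,2m-1\}$. It follows that $a_p(A_m)$ is the number of $i\in\Phi$ with $i/p\notin\Phi$. The $a$-numbers at two primes that are opposite modulo $4m$ thus add up to $m$, and $a_p(A_m)\geq m/2$ for at least half of the primes.
\end{remark}

\begin{remark}
To obtain ordinary primes for a balanced $f$ in this way, we would need Proposition~\ref{proposition: count} with $\beta=1/m$, whereas it is empty as soon as $\beta\leq m^{-\theta/2}$. It also says nothing about the primes that split completely in $k(\zeta_m)$, whose density is smaller than our bound for the exceptional set. Serre's conjecture thus remains open for the varieties considered here, as it does for the threefolds with real multiplication left untreated in \cite{Fit20}.
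\end{remark}

\end{document}
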